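\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ol}{\overline}

\title{Cliques in $\ell$-critically $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph of connectivity $k$. Then $G$ is \emph{$\ell$-critically
$k$-connected} if deleting any set $X$ of at most $\ell$ vertices lowers the
connectivity by exactly $|X|$. Mader (1984) asked whether there is an $\ell$
for which every such graph contains $K_4$. We answer this question
affirmatively, for cliques of every size: each $(8t-13)$-critically
$k$-connected graph contains $K_t$. The linear dependence on $t$ is best
possible. It follows that every connected non-complete $K_t$-free graph has a
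connected set of $O(t)$ vertices that lies in no minimum vertex cut.
\end{abstract}

\maketitle

\section{Introduction}

Tutte's theorem on contractible edges in $3$-connected graphs~\cite{Tutte} is
the model for many inductive tools in connectivity theory. Such a tool provides
a small part of a graph whose removal does less damage to the connectivity than
its size would allow. For connectivity at least four, contractible edges need
not exist. One then has to remove larger sets, or exclude certain subgraphs.
This paper concerns the relation between these two remedies.

Let $G$ be a connected non-complete graph with connectivity $\kappa(G)=k$.
A \emph{cut} is a set of exactly $k$ vertices whose deletion disconnects $G$,
and a set of vertices is \emph{free} if no cut contains it. Thus contracting an
edge preserves $k$-connectivity precisely when its ends form a free pair.
Thomassen~\cite{Thomassen} showed that only triangles can prevent this.

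\begin{theorem}[Thomassen 1981]\label{thomassen}
Every connected non-complete triangle-free graph has a free pair of adjacent
vertices.
\end{theorem}

The graphs with no small free sets were introduced by Maurer and
Slater~\cite{MaurerSlater}. For $1\le \ell\le k$, a graph $G$ is
\emph{$\ell$-critically $k$-connected} if $\kappa(G-X)=k-|X|$ for every set $X$
of at most $\ell$ vertices. For a non-complete graph of connectivity $k$, this
means that there is no free set of size at most $\ell$. By
Theorem~\ref{thomassen}, every $2$-critically $k$-connected graph contains a
triangle. The next case is a problem going back to Mader~\cite{Mader84}. We
state it as in Kriesell's survey~\cite[Section~3]{Kriesell}, where it is the
first of the open questions listed for these graphs.

\begin{problem}[Mader 1984]\label{problem}
Is there an $\ell$ such that every $\ell$-critically $k$-connected graph
contains $K_4$?
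\end{problem}

The point is that $\ell$ must not depend on $k$. We know of no earlier
solution. We show that the answer is yes, and that every connected
non-complete graph has a free set of size linear in its clique number.

\begin{theorem}\label{main}
Let $G$ be a connected non-complete graph with clique number~$\omega$. Then $G$
has a free set of at most $8\omega-5$ vertices.
\end{theorem}

\begin{corollary}\label{cliques}
For all $t\ge2$, every $(8t-13)$-critically $k$-connected graph contains $K_t$.
In particular, every $19$-critically $k$-connected graph contains~$K_4$.
\end{corollary}

The bound in Theorem~\ref{main} cannot be lowered below $\omega$, so it is
optimal up to a constant factor. We do not determine the best constant. In
particular, the least $\ell$ in Problem~\ref{problem} lies between $3$
and~$19$.

A set of vertices is \emph{connected} if it induces a connected graph. From
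Theorem~\ref{main}, we deduce an analogue of Theorem~\ref{thomassen} for graphs
of any clique number.

\begin{theorem}\label{connected}
Let $G$ be a connected non-complete graph with clique number~$\omega$. Then $G$
has a connected free set of at most $32\omega-23$ vertices.
\end{theorem}

Our strategy has a parallel in the work of Brettell, Semple, and Toft~\cite{BST}
on $3$-connected matroids with no detachable pairs. There, the absence of a
detachable pair forces pairs of elements into $4$-element circuits and
cocircuits. A local configuration, called a \emph{certificate}, conflicts with
these small separators, and so excludes removable elements from a whole region
of the matroid. Here, the absence of a small free set forces every small set of
vertices into a cut with a small side. Our certificates are sets of vertices
that exclude such sides from a whole region of the graph, and we find one that
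excludes them everywhere. The term ``certificate'' is borrowed from~\cite{BST}, and no matroid theory
is needed. The closest earlier results are those of Mader~\cite{Mader71,Mader77}
and Su~\cite{Su} on the small sides of cuts, and we use Su's theorem. The clique
is found by a weighted version of the greedy argument for the Caro--Wei
bound~\cite{Caro,Wei}.

We begin with some examples in Section~\ref{examples}, and collect known facts
in Section~\ref{prelims}. Certificates are introduced in Section~\ref{lemmas}.
In Section~\ref{disjoint}, we handle sides of cuts that are pairwise disjoint.
In Section~\ref{intersecting}, we allow the sides to intersect, and prove
Theorem~\ref{main} and Corollary~\ref{cliques}. Theorem~\ref{connected} is
proved in Section~\ref{connected_proof}.

\section{Graphs with no small free sets}\label{examples}

Let $S_\ell$ be the complete multipartite graph with $\ell+1$ parts of size
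two, where $\ell\ge1$. Every set of at least three vertices of $S_\ell$ is
connected, so its cuts are the complements of its parts. Hence a set is free if
and only if it meets every part. Thus $S_\ell$ is $\ell$-critically
$2\ell$-connected, and its clique number and the size of its smallest free set
are both $\ell+1$. This gives the lower bounds mentioned in the introduction.
In particular, $S_2$ is $2$-critically $4$-connected and has no $K_4$.

If every cut of a non-complete $\ell$-critically $k$-connected graph is the
neighbourhood of a vertex, then any $\ell$ vertices have a common neighbour,
and $K_{\ell+1}$ can be found greedily. In general, this argument can already
fail for two vertices: for every $\ell\ge3$, Kriesell constructed
$\ell$-critically $k$-connected graphs of diameter three
(see~\cite[Section~3]{Kriesell}). Our clique will also be built one vertex at a
time, but each vertex has to be chosen with care.

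\section{Preliminaries}\label{prelims}

All graphs are finite and simple. From now on, $G$ is a connected non-complete
graph with vertex set $V$, connectivity $k$, and clique number $\omega$, and
\[
b=|V|-k.
\]
Note that $b\ge2$ and $\omega\ge2$, and that every vertex has degree at least
$k$. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a
neighbour in $A$, and put $N[A]=A\cup N(A)$ and $\ol A=V-N[A]$. We write $N(x)$
and $N[x]$ when $A=\{x\}$. The empty set counts as a clique.

\subsection*{Fragments}
If $A$ and $\ol A$ are both non-empty, then $N(A)$ separates them, so
$|N(A)|\ge k$. When equality holds, $A$ is a \emph{fragment}. In that case,
$N(A)$ is a cut and $|A|+|\ol A|=b$. Moreover, $\ol A$ and the vertex set of each
component of $G[A]$ are fragments with the same neighbourhood as $A$.
Conversely, if $T$ is a cut, then the vertex set of each component of $G-T$ is
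a fragment with neighbourhood $T$.

The next two lemmas are standard, and originate in work of Mader
(see~\cite{Mader71,Kriesell}). We give proofs of the forms that we need.

\begin{lemma}\label{uncross}
Let $A$ and $B$ be fragments with $A\cap B\ne\emptyset$. Suppose that
$\ol A\cap\ol B\ne\emptyset$ or $|A\cup B|<b$. Then $A\cap B$ and $A\cup B$ are
fragments, and $N[A\cap B]=N[A]\cap N[B]$.
\end{lemma}

\begin{proof}
We have $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$, so
\begin{equation}\label{submod}
|N[A\cup B]|+|N[A\cap B]|\le |N[A]|+|N[B]|=|A\cup B|+|A\cap B|+2k.
\end{equation}
Since $A\cap B\ne\emptyset$ and $N[A\cap B]\ne V$, we have
$|N[A\cap B]|\ge|A\cap B|+k$. Therefore $|N[A\cup B]|\le|A\cup B|+k$. Under
either hypothesis, it follows that $N[A\cup B]\ne V$, and so
$|N[A\cup B]|\ge|A\cup B|+k$. Thus equality holds in all of these
inequalities, including~\eqref{submod}, and the lemma follows.
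\end{proof}

\begin{lemma}\label{atom}
Let $X$ be a subset of a cut, and let $A$ be a fragment of minimum size subject
to $X\subseteq N(A)$. If a cut $T$ contains $X$ and meets $A$, then
$A\subseteq T$.
\end{lemma}

\begin{proof}
Otherwise, $A$ meets a fragment $B$ with $N(B)=T$. By minimality,
$|A|\le|\ol B|$, so $|A\cup B|<|\ol B|+|B|=b$. By Lemma~\ref{uncross}, the set
$A\cap B$ is a fragment with $X\subseteq N(A\cap B)$. It is smaller than $A$,
as $T$ meets $A$. This is a contradiction.
\end{proof}

\subsection*{Small fragments}
We use the following theorem of Su~\cite{Su}, which is also stated
in~\cite[Section~3]{Kriesell}. As explained at the end of
Section~\ref{intersecting}, it affects only our constants.

\begin{theorem}[Su 2004]\label{su}
Every non-complete $\ell$-critically $k$-connected graph has a fragment with at
most $k/(2\ell)$ vertices.
\end{theorem}

A fragment $F$ of $G$ is \emph{small} if it is connected and $|F|\le b/6$.

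\section{Connectivity lemmas}\label{lemmas}

Let $A,X\subseteq V$. We call $X$ a \emph{certificate for $A$} if there is no
small fragment $F$ such that $F$ meets $A$ and $X\subseteq N(F)$. Our aim is to
find a certificate for $V$ of size $O(\omega)$. In this section, we show that
certain large sets have certificates of size two. The first lemma says that two
vertices can rule out every cut that runs between two given regions.

\begin{lemma}\label{pair}
Let $A$ and $B$ be fragments such that $A\subsetneq B$ and $B$ is connected.
Then there are distinct vertices $u$ and $v$ such that $\{u,v\}\not\subseteq
N(F)$ for every fragment $F$ with $F\cap A\ne\emptyset$ and
$\ol F\cap\ol B\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose $a\in A$ and $z\in\ol B$. These vertices are non-adjacent, and Menger's
Theorem gives $k$ internally disjoint paths between them. If $D$ is a fragment
with $A\subseteq D\subseteq B$, then $N(D)$ is a set of $k$ vertices separating
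$a$ from $z$. Hence $N(D)$ consists of exactly one vertex from each of the $k$
paths.

As $B$ is connected and $A\ne B$, there is a vertex $u\in N(A)\cap B$. Taking
$D=A$, we see that $u$ lies on one of the paths, say $P$. Let $v$ be the vertex
of $N(B)$ on $P$. Since $u\in B$, we have $u\ne v$.

Suppose that $F$ is a fragment with $F\cap A\ne\emptyset$,
$\ol F\cap\ol B\ne\emptyset$, and $u,v\in N(F)$. Since $\ol B\subseteq\ol A$,
Lemma~\ref{uncross} shows that $E=A\cup F$ is a fragment. Now $E$ meets $B$, and
$\ol E=\ol A\cap\ol F$ meets $\ol B$. By Lemma~\ref{uncross} again, $D=E\cap B$
is a fragment with $N[D]=N[E]\cap N[B]$. Clearly, $A\subseteq D\subseteq B$.
Both $u$ and $v$ lie in $N[F]\cap N[B]$, and hence in $N[D]$. Neither lies in
$D$, because $u\notin A\cup F$ and $v\notin B$. Thus $N(D)$ contains two
vertices of $P$, a contradiction.
\end{proof}

\begin{corollary}\label{certificate}
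Let $A$ and $B$ be fragments such that $A\subsetneq B$, the set $B$ is
connected, and $|B|\le 5b/6$. Then $A$ has a certificate of size two.
\end{corollary}

\begin{proof}
Let $F$ be a small fragment that meets $A$. Then $F$ meets $B$, so
$|F\cup B|<b/6+5b/6=b$. By Lemma~\ref{uncross}, the set $F\cup B$ is a fragment,
and so $\ol F\cap\ol B\ne\emptyset$. Hence the pair given by Lemma~\ref{pair} is
a certificate for $A$.
\end{proof}

\section{Disjoint fragments}\label{disjoint}

In this section, we show that, given any number of pairwise disjoint fragments,
some clique lies in the closed neighbourhoods of at most $\omega$ of them. The
following statement also allows for the sets that will be handled by
Corollary~\ref{certificate}.

\begin{theorem}\label{disjoint_thm}
Let $A_1,\dots,A_q,C_1,\dots,C_m$ be pairwise disjoint subsets of $V$, where
$q,m\ge0$ and each $C_j$ is a fragment. Then $G$ has a clique $S$ such that
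\[
\bigl|\{j: S\subseteq N[C_j]\}\bigr|+\frac{|A_1|+\dots+|A_q|}{b}\le\omega .
\]
\end{theorem}

\subsection*{Choosing a clique}
When $W=V$ and each $H(x)$ equals $V$, the next lemma is the Caro--Wei bound
applied to the complement of $G$.

\begin{lemma}\label{weights}
Let $W\subseteq V$. For each $x\in W$, let $H(x)$ be a set with
$N[x]\subseteq H(x)\subseteq V$, and put $w(x)=1/|H(x)-N(x)|$. Then $G$ has a
clique $S$ such that
\[
\sum_{x\in W:\ S\subseteq H(x)} w(x)\le|S|.
\]
\end{lemma}

\begin{proof}
The weights are defined, as $x\in H(x)-N(x)$. For a clique $S$, let $\Phi(S)$ be
the total weight of the vertices $x\in W$ such that $S\subseteq H(x)$ and
$S\not\subseteq N(x)$. Since $\Phi(\emptyset)=0$, we may choose a clique $S$ of
maximum size subject to $\Phi(S)\le|S|$. Let
\[
U=\{x\in W: S\subseteq N(x)\}.
\]
It suffices to show that $U$ is empty, for then $\Phi(S)$ is the sum in the
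statement.

Suppose that $U\ne\emptyset$. For each $v\in U$, the set $S\cup\{v\}$ is a clique
of size $|S|+1$. If $x$ contributes to $\Phi(S\cup\{v\})$ but not to $\Phi(S)$,
then $x\in U$ and $v\in H(x)-N(x)$. Summing over $v$, we obtain
\[
\sum_{v\in U}\bigl(\Phi(S\cup\{v\})-\Phi(S)\bigr)
\le\sum_{x\in U}w(x)\,|H(x)-N(x)|=|U|.
\]
So $\Phi(S\cup\{v\})\le\Phi(S)+1\le|S|+1$ for some $v\in U$, contrary to the
choice of~$S$.
\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{disjoint_thm}]
Let $W$ be the union of the given sets. Put $H(x)=V$ when $x\in A_i$, and
$H(x)=N[C_j]$ when $x\in C_j$. In both cases, $H(x)$ contains $N[x]$, and so
$|H(x)-N(x)|\le|H(x)|-k$. Thus $w(x)\ge1/b$ for $x\in A_i$, and
$w(x)\ge1/|C_j|$ for $x\in C_j$. Take $S$ as in Lemma~\ref{weights}. Each $A_i$
contributes at least $|A_i|/b$ to the sum in that lemma, and each $C_j$ with
$S\subseteq N[C_j]$ contributes at least one. As $|S|\le\omega$, the result
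follows.
\end{proof}

Taking $A_1=V$ gives the Tur\'an-type inequality $|V|\le\omega b$. Equivalently,
\begin{equation}\label{turan}
k\le(\omega-1)b.
\end{equation}

\section{Intersecting fragments}\label{intersecting}

We now consider all of the small fragments at once, and prove the following.

\begin{theorem}\label{global}
There is a certificate for $V$ of size at most $5\omega-2$.
\end{theorem}

\subsection*{Clusters}
Let $\{A_1,\dots,A_q\}$ be a maximal collection, possibly empty, of pairwise
disjoint subsets of $V$ such that each $A_i$ has more than $b/2$ vertices and
has a certificate $X_i$ of size two. Let $\mathcal F$ be the set of small
fragments that are disjoint from $A_1\cup\dots\cup A_q$. Consider the graph on
$\mathcal F$ in which two fragments are adjacent if they intersect. A
\emph{cluster} is the union of the fragments in a component of this graph. By
construction, the clusters are disjoint from each other and from
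$A_1,\dots,A_q$.

\begin{lemma}\label{clusters}
Every cluster is a fragment.
\end{lemma}

\begin{proof}
Let $C$ be a cluster. Order the members $F_1,\dots,F_r$ of the corresponding
component so that each, other than the first, meets an earlier one. Put
$B_j=F_1\cup\dots\cup F_j$. Each $B_j$ is connected, since small fragments are
connected. We show by induction that each $B_j$ is a fragment with
$|B_j|\le2b/3$. This is clear for $j=1$.

Let $j\ge2$. By the induction hypothesis, $|B_j|\le2b/3+b/6=5b/6$, so $B_j$ is a
fragment by Lemma~\ref{uncross}. Suppose that $|B_j|>2b/3$. Then
$B_{j-1}\subsetneq B_j$ and
\[
|B_{j-1}|>2b/3-b/6=b/2.
\]
By Corollary~\ref{certificate}, the set $B_{j-1}$ has a certificate of size two.
As $B_{j-1}$ is disjoint from $A_1,\dots,A_q$, this contradicts the maximality
of the collection. The induction is complete, and $C=B_r$ is a fragment.
\end{proof}

\subsection*{Putting it together}

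\begin{proof}[Proof of Theorem~\ref{global}]
By Lemma~\ref{clusters}, we can apply Theorem~\ref{disjoint_thm} to
$A_1,\dots,A_q$ and the clusters. Let $S$ be the resulting clique, and let
$C_1,\dots,C_p$ be the clusters $C$ for which $S\subseteq N[C]$. If $q=0$, then
$p\le\omega$. If $q\ge1$, then $p+q/2<\omega$, so $2p+q\le2\omega-1$. In either
case,
\[
p+2q\le4\omega-2.
\]
For each $j\in\{1,\dots,p\}$, choose $z_j\in\ol{C_j}$, and let
\[
X=S\cup\{z_1,\dots,z_p\}\cup X_1\cup\dots\cup X_q.
\]
Then $|X|\le\omega+p+2q\le5\omega-2$.

Suppose that $F$ is a small fragment with $X\subseteq N(F)$. For each $i$, the
set $X_i$ is a certificate for $A_i$, so $F$ is disjoint from $A_i$. Hence $F$
is contained in a cluster $C$, and $X\subseteq N[F]\subseteq N[C]$. In
particular, $S\subseteq N[C]$, so $C=C_j$ for some $j\le p$. But
$z_j\in X-N[C_j]$, a contradiction. Thus $X$ is a certificate for $V$.
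\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that every set of at most $8\omega-5$ vertices lies in a cut. Then
$k\ge8\omega-5$, and $G$ is $(8\omega-5)$-critically $k$-connected. Let $X$ be a
certificate for $V$ with $|X|\le5\omega-2$, as given by Theorem~\ref{global}.
The graph $G-X$ is $(3\omega-3)$-critically $(k-|X|)$-connected. It is not
complete, as it has $k-|X|+b$ vertices and $b\ge2$. By Theorem~\ref{su}
and~\eqref{turan}, the graph $G-X$ has a fragment $F$ with
\[
|F|\le\frac{k-|X|}{6(\omega-1)}\le\frac b6.
\]
Passing to a component, we may assume that $F$ is connected.

Let $T$ be the neighbourhood of $F$ in $G-X$. In $G$, we have
$N(F)\subseteq T\cup X$, where $|T\cup X|=k$, and some vertex lies outside
$F\cup T\cup X$. It follows that $N(F)=T\cup X$. So $F$ is a small fragment of
$G$ with $X\subseteq N(F)$, contrary to the choice of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cliques}]
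Consider an $(8t-13)$-critically $k$-connected graph. If it is complete, then it
has $k+1\ge8t-12\ge t$ vertices. Otherwise, it has no free set of size at most
$8t-13$, so Theorem~\ref{main} implies that its clique number $\omega$ satisfies
$8\omega-5>8t-13$. Hence $\omega\ge t$.
\end{proof}

Su's theorem can be avoided at the cost of replacing $8\omega-5$ by
$11\omega-8$. To see this, let $X$ be as above, put $r=6(\omega-1)$, and suppose
that there is no free set of size at most $|X|+r$. For $i=1,\dots,r$ in turn,
let $D_i$ be a smallest fragment whose neighbourhood contains
$X\cup\{x_1,\dots,x_{i-1}\}$, and choose $x_i\in D_i$. By Lemma~\ref{atom}, every
cut containing $X\cup\{x_1,\dots,x_i\}$ contains $D_i$. Thus $D_1,\dots,D_r$ are
pairwise disjoint and lie in a single cut. As $D_1$ is a smallest of them,
$|D_1|\le k/r\le b/6$. By minimality, $D_1$ is connected, so it is a small
fragment with $X\subseteq N(D_1)$, a contradiction.

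\section{Proof of Theorem~\ref{connected}}\label{connected_proof}

To pass to connected sets, we need a bound on the diameter. Bounds of this kind,
and the argument below, are due to Mader~\cite{Mader77,Mader02}.

\begin{lemma}\label{diameter}
If every connected set of at most seven vertices lies in a cut, then $G$ has
diameter at most four.
\end{lemma}

\begin{proof}
Suppose that vertices $a$ and $a'$ are at distance five, and let $X$ be the
vertex set of a shortest path between them. Then $X$ lies in a cut. Let $A$ be a
smallest fragment with $X\subseteq N(A)$, and choose neighbours $x,x'\in A$ of
$a,a'$, respectively. The set $X\cup\{x\}$ is connected, so it lies in a cut $T$.
By Lemma~\ref{atom}, we have $A\subseteq T-X$, and so $|N[A]|<2k$. Each of $x$
and $x'$ has at least $k$ neighbours, all in $N[A]$, so they have a common
neighbour. Hence $a$ and $a'$ are at distance at most four, a contradiction.
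\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Since $32\omega-23\ge7$, we may assume by Lemma~\ref{diameter} that $G$ has
diameter at most four. By Theorem~\ref{main}, there is a free set $X$ with
$|X|\le8\omega-5$, and $X$ is non-empty because $G$ has a cut. Join one vertex of
$X$ to each of the others by a shortest path. This gives a connected set $Y$
containing $X$, with
\[
|Y|\le1+4(8\omega-6)=32\omega-23.
\]
No cut contains $X$, so $Y$ is free.
\end{proof}

\end{document}
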